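\documentclass[nofootinbib,aps,prd,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}
\title{Invariant Tensors for $G_2$ with Adjoints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find a finite set of generators for the invariants of a $G_2$ gauge theory with any number of adjoint and fundamental fields. With adjoints alone, every invariant is a polynomial in traces of at most 47 fields, taken in the seven-dimensional representation. We list the independent invariants with up to seven adjoints. We also prove that two adjoints already have an independent invariant with 17 fields, which is more than the dimension of the group.
\end{abstract}

\maketitle

\section{Introduction}

The gauge invariant polynomials in a set of matter fields form a finitely generated ring. For $SU(n)$ with adjoints this ring is generated by traces, and the length of the traces can be bounded independently of the number of flavors~\cite{Procesi,Razmyslov}. For $SU(3)$ a minimal list was obtained by Abeasis and Pittaluga~\cite{AP}, and again by Rajaraman~\cite{Rajaraman} using gauge fixing. The latter paper ends by raising the same problem for the exceptional groups.

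The smallest exceptional group already shows what is new there. The fundamental representation of $G_2$ carries a three-index invariant tensor $\varphi_{ijk}$ as well as $\delta_{ij}$. If $w_1,w_2,w_3$ are products of adjoint fields, we can form
\begin{equation*}
\varphi_{ijk}\,\varphi_{lmn}\,(w_1)_{il}\,(w_2)_{jm}\,(w_3)_{kn}.
\end{equation*}
More generally, any trivalent graph gives an invariant, with $\varphi$ at each vertex and a product of fields on each edge~\cite{Cvitanovic,Kuperberg}. The usual identities for simplifying such graphs apply when vertices are joined directly, and the fields on the edges obstruct them. It is therefore not clear how many vertices are needed.

Several special cases are understood. Schwarz found the generators for any number of fundamentals and no adjoints~\cite{Schwarz}; see also~\cite{Pouliot}. The trace identities for one adjoint are given in~\cite{vRSV}, and Hilbert series for one adjoint with fundamentals were computed in~\cite{HMT}. General degree bounds~\cite{Derksen} apply to every representation, but do not identify the generators. We know of no earlier explicit finite generating set for an exceptional group with arbitrarily many adjoints.

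We give one for $G_2$. Write the adjoints $X^I$ as $7\times7$ matrices. For each fundamental (quark) $q^J$, let $L_{q^J}$ be the matrix of the cross product with $q^J$. Our results are as follows.
\begin{itemize}
\item[(A)] With any number of adjoints, the invariants are generated by the traces $\Tr(X^{I_1}\cdots X^{I_m})$ with $m\le47$.
\item[(B)] With any numbers of adjoints and quarks, they are generated by the traces $\Tr W$ and the mesons $q^J\cdot Wq^K$. Here $W$ is a product of the matrices $X^I$ and $L_{q^J}$, with at most 47 factors in a trace and at most 46 in a meson.
\item[(C)] The independent invariants with at most seven adjoints are those of Table~\ref{tab:invts}.
\item[(D)] With two or more adjoints, there is an independent invariant with 17 fields.
\end{itemize}
We call an invariant \emph{independent} if it is not a polynomial in invariants of lower degree. For $SU(n)$, an independent invariant of adjoints has at most $\dim SU(n)$ fields~\cite{Goel}. By (D), the analogous statement is false for $G_2$, whose dimension is 14.

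Section II fixes notation and uses gauge fixing to derive an identity for the fundamentals that can be built out of adjoints. Section III shows that all loops in the graphs above can be removed at the price of introducing these composite fundamentals. The two steps are combined in Section IV to prove (A), (B) and (C). Section V proves (D) and gives a lower bound for the other exceptional groups. Two appendices contain the counting arguments.

\section{$G_2$ adjoints: The gauge-fixed field space}

\subsection{Notation}

All fields and groups are complexified. Let $V=\mathbb{C}^7$ be the fundamental representation, with orthonormal basis $e_i$, and let $\g$ be the Lie algebra of $G_2$. There are totally antisymmetric invariant tensors $\varphi$ and $\psi$ satisfying~\cite{Bryant}
\begin{equation}
\varphi_{ijk}\varphi_{ljk}=6\delta_{il},\qquad
\varphi_{ijm}\varphi_{klm}=\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk}+\psi_{ijkl}.
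\label{phiphi}
\end{equation}
For vectors in $V$ we define
\begin{equation}
(a\times b)\cdot c=\varphi(a,b,c),\qquad d\cdot[a,b,c]=\psi(d,a,b,c),\qquad L_ab=a\times b .
\end{equation}
Then (\ref{phiphi}) says that
\begin{equation}
\Tr(L_aL_b)=-6\,a\cdot b,\qquad
\psi(a,b,c,d)=(a\times b)\cdot(c\times d)-(a\cdot c)(b\cdot d)+(a\cdot d)(b\cdot c).
\label{LL}
\end{equation}
An element $X\in\g$ is an antisymmetric matrix which acts on $a\times b$ and on $[a,b,c]$ by the Leibniz rule. In particular,
\begin{equation}
[X,L_a]=L_{Xa}.
\label{XL}
\end{equation}

We shall use Schwarz's theorem~\cite{Schwarz}: \emph{every polynomial $G_2$ invariant of a collection of vectors in $V$ is a polynomial in the quantities $a\cdot b$, $\varphi(a,b,c)$ and $\psi(a,b,c,d)$ formed from those vectors.}

Our theory has adjoints $X^1,\dots,X^N$ and quarks $q^1,\dots,q^{N_f}$, where $N_f$ may be zero. A \emph{word} $w$ is a matrix product of adjoints, possibly empty. The transpose of a word is a word up to sign. We write $\cT$ for the ring generated by the traces of words.

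\subsection{Dressed and composite quarks}

Any $7\times7$ matrix $M$ determines a vector $\pi(M)$ by
\begin{equation}
\pi(M)_i=-\tfrac16\varphi_{ijk}M_{jk},\qquad\text{equivalently}\qquad
\pi(M)\cdot a=-\tfrac16\Tr(L_aM).
\label{pi}
\end{equation}
This map is covariant, so $X\pi(M)=\pi([X,M])$ for $X\in\g$.

We call the vectors $wq^J$ \emph{dressed quarks} and the vectors $\pi(w)$ \emph{composite quarks}. A composite quark is made of adjoints only. Let $\cV$ be the span of the dressed and composite quarks, with coefficients in $\cT$. By the covariance of $\pi$, multiplication by any word maps $\cV$ into itself.

\subsection{Gauge fixing a single adjoint}

Let $n\in V$ be a unit vector. Its stabilizer is $SL(3)$, under which $V=3+\bar3+1$. A generic $\ell\in\g$ can be gauge transformed into the diagonal subalgebra of this $SL(3)$, so that in a weight basis
\begin{equation}
\ell=\operatorname{diag}(a_1,a_2,a_3,-a_1,-a_2,-a_3,0),\qquad a_1+a_2+a_3=0 .
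\label{gauge}
\end{equation}
A covariant polynomial identity in $\ell$ therefore holds everywhere once it holds for (\ref{gauge}).

Put $\sigma=\frac14\Tr\ell^2$ and $\tau=a_1a_2a_3$. Each $a_i$ satisfies $a_i^3=\sigma a_i+\tau$, and so
\begin{equation}
\ell^3-\sigma\ell=\tau K,\qquad K=\operatorname{diag}(1,1,1,-1,-1,-1,0).
\label{cubic}
\end{equation}
This is the familiar cubic covariant of $G_2$.

The power sum $s_k=a_1^k+a_2^k+a_3^k$ is a polynomial in $\sigma$ and $\tau$, which have degrees 2 and 3. It is thus even in $\tau$ for even $k$, and odd in $\tau$ for odd $k$. For odd $k$ we write $s_k=3\tau c_k$, with $c_k$ a polynomial in $\sigma$ and $\tau^2$. For even $k$ we set $c_k=0$. Since $\Tr\ell^6=4\sigma^3+6\tau^2$, we conclude that
\begin{equation}
c_k\ \text{ and }\ \Tr\ell^k\ \text{ are polynomials in }\Tr\ell^2\text{ and }\Tr\ell^6 .
\label{casimirs}
\end{equation}

We now compute $\pi(\ell^k)$ in this gauge. It is invariant under the maximal torus, so it is a multiple of $n$. The matrix $L_n$ is antisymmetric, commutes with $SL(3)$ and has $\Tr L_n^2=-6$, so $L_n=\pm iK$. By (\ref{pi}),
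\begin{equation}
L_{\pi(\ell^k)}=-\tfrac16\Tr(L_n\ell^k)\,L_n=\tfrac16\Tr(K\ell^k)\,K=c_k\,\tau K .
\end{equation}
Equation (\ref{cubic}) lets us write the right side covariantly. Hence, for every $\ell\in\g$,
\begin{equation}
L_{\pi(\ell^k)}=c_k\left(\ell^3-\tfrac14\Tr(\ell^2)\,\ell\right).
\label{key}
\end{equation}

\subsection{From one adjoint to many}

Only one adjoint at a time can be brought to the form (\ref{gauge}), but this is enough. Call $\ell$ a \emph{Lie polynomial} if it is a linear combination, with constant coefficients, of the $X^I$ and their nested commutators. Such an $\ell$ takes values in $\g$.

By the Poincar\'e--Birkhoff--Witt theorem, every word is a linear combination of symmetrized products of Lie polynomials. A symmetrized product of $\ell_1,\dots,\ell_k$ is in turn a linear combination of powers $(t_1\ell_1+\dots+t_k\ell_k)^k$ with constants $t_j$. Thus
\begin{equation}
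\text{every word is a linear combination of powers of Lie polynomials.}
\label{PBW}
\end{equation}
Since $L_{\pi(M)}$ is linear in $M$, we can apply (\ref{key}) to each power separately. This proves that
\begin{equation}
\text{if $u$ is a composite quark, then $L_u$ is a combination of words with coefficients in $\cT$.}
\label{absorb}
\end{equation}

\section{The removal of loops}

Let $\cB$ be the ring generated by $\cT$ and by
\begin{equation}
a\cdot b,\qquad \varphi(a,b,c),\qquad \psi(a,b,c,d),\qquad a,b,c,d\in\cV .
\label{Bgens}
\end{equation}
By linearity we may take each argument to be a single dressed or composite quark. We shall show that $\cB$ contains every invariant.

The strategy is to prove that $\cB$ is closed under contraction of indices. Producing invariants by contractions, or Laplace operators, is a known device~\cite{Iltyakov,MR}. The point here is that the list (\ref{Bgens}) is already closed.

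\subsection{The action of a contraction on the invariants}

Add two auxiliary quarks $y,z$ to the theory. Let $f(y,z)$ belong to the ring $\cB$ of the enlarged theory, and be linear in each of $y$ and $z$. We claim that
\begin{equation}
\sum_{i=1}^7 f(e_i,e_i)\quad\text{belongs to the ring $\cB$ of the original theory.}
\label{closed}
\end{equation}

The generators are homogeneous in every field, so we may assume that $f$ is a product of generators. Traces of words and composite quarks contain no quark fields. Hence $y$ and $z$ occur once each, as dressed quarks $wy$ and $w'z$ in factors of the form (\ref{Bgens}). All other arguments lie in the space $\cV$ of the original theory. The contraction produces the matrix
\begin{equation}
M_{jk}=\sum_i(we_i)_j(w'e_i)_k=(w\,w'^{\,T})_{jk},
\end{equation}
which is a word up to sign. There are two cases.

\emph{The two quarks lie in the same factor.} Up to sign we may put them in its first two slots. By (\ref{phiphi}) and (\ref{pi}),
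\begin{align}
\sum_i we_i\cdot w'e_i&=\Tr M,\nonumber\\
\sum_i\varphi(we_i,w'e_i,c)&=-6\,\pi(M)\cdot c,\\
\sum_i\psi(we_i,w'e_i,c,d)&=-6\,\varphi(\pi(M),c,d)-c\cdot Md+d\cdot Mc .\nonumber
\end{align}
The vectors $\pi(M)$, $Mc$ and $Md$ lie in $\cV$, so all three expressions lie in $\cB$.

\emph{The two quarks lie in different factors.} Up to sign these factors are $wy\cdot A$ and $w'z\cdot A'$, where each of $A,A'$ has one of the forms
\begin{equation}
a,\qquad a\times b,\qquad [a,b,c],\qquad a,b,c\in\cV .
\label{forms}
\end{equation}
The contraction gives $A\cdot MA'$. By the Leibniz rule, and because the adjoints preserve $\cV$, the vector $MA'$ is a sum of vectors of the forms (\ref{forms}). The scalar product of two such vectors is a $G_2$ invariant polynomial in at most six elements of $\cV$. By Schwarz's theorem it lies in $\cB$.

This proves (\ref{closed}).

\subsection{All invariants lie in $\cB$}

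Every homogeneous invariant is obtained from multilinear invariants, in a theory with more flavors, by setting some fields equal. Setting fields equal preserves $\cB$. It therefore suffices to treat an invariant $f$ which is linear in each field.

Compose each adjoint argument of $f$ with the covariant projection from all $7\times7$ matrices onto $\g$. This expresses $f$ through an invariant tensor $t$ with $2N+N_f$ fundamental indices:
\begin{equation}
f=\sum_{i_1,\dots,i_N}t\big(X^1e_{i_1},e_{i_1},\dots,X^Ne_{i_N},e_{i_N},q^1,\dots,q^{N_f}\big).
\end{equation}
Introduce $2N$ auxiliary quarks $y^I,z^I$. By Schwarz's theorem,
\begin{equation}
t\big(X^1y^1,z^1,\dots,X^Ny^N,z^N,q^1,\dots,q^{N_f}\big)
\end{equation}
is a polynomial in the quantities (\ref{Bgens}), evaluated on dressed quarks. We recover $f$ by contracting $y^I$ with $z^I$ for each $I$ in turn. Applying (\ref{closed}) $N$ times gives $f\in\cB$.

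\section{The $G_2$ Invariants}

\subsection{Reduction to traces and mesons}

Let $W$ denote a product of the matrices $X^I$ and $L_{q^J}$. Let $\cB_0$ be the ring generated by all $\Tr W$ and $q^J\cdot Wq^K$. It consists of invariants and contains $\cT$. We now show that it contains the generators (\ref{Bgens}).

For every $a\in\cV$, the matrix $L_a$ is a combination of products $W$ with coefficients in $\cT$. For dressed quarks this follows by iterating (\ref{XL}), and for composite quarks it is (\ref{absorb}). Therefore $a\cdot b=-\frac16\Tr(L_aL_b)$ lies in $\cB_0$.

Next consider $\varphi(a,b,c)=c\cdot L_ab$. If all three arguments are dressed quarks, this is a sum of mesons. Otherwise we may assume, by antisymmetry, that $a$ is composite. Then $L_ab\in\cV$ by (\ref{absorb}), and we have a scalar product of the kind just treated.

Finally, (\ref{LL}) reduces $\psi(a,b,c,d)$ to $(a\times b)\cdot(c\times d)$. If all four arguments are dressed quarks, this equals $-b\cdot L_aL_cd$, a sum of mesons. Otherwise we may again assume that $a$ is composite. The expression is then $\varphi(c,d,L_ab)$ with $L_ab\in\cV$, which has also been treated.

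Hence $\cB_0=\cB$ is the full ring of invariants. With no quarks it is simply $\cT$.

\subsection{A finite set of generators}

Let $\nu$ be the least integer such that the identity $z^7=0$ in a non-unital associative complex algebra forces all products of $\nu$ elements to vanish. Procesi~\cite{Procesi} showed the following for any collection of $7\times7$ matrices:
\begin{itemize}
\item the ring generated by traces of products is generated by those of length at most $\nu$;
\item every product is a combination of products of length less than $\nu$, with coefficients in that ring.
\end{itemize}
For $n\times n$ matrices, Razmyslov~\cite{Razmyslov} bounded the corresponding integer by $n^2$. A recent preprint of Goel~\cite{Goel} lowers this to $n^2-2$ for $n\ge3$, so $\nu\le47$.

Applying these statements to the matrices $X^I$ and $L_{q^J}$ proves (A) and (B). With Razmyslov's bound alone, the lengths in (A) and (B) increase by two.

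\subsection{The independent invariants with up to seven adjoints}

We now set $N_f=0$. By (\ref{PBW}) and (\ref{casimirs}), the ring $\cT$ is generated by $\Tr\ell^2$ and $\Tr\ell^6$ for Lie polynomials $\ell$. Expanding $\ell$, we find that the invariants are generated by
\begin{equation}
\Tr(\ell_1\ell_2)\qquad\text{and}\qquad \operatorname{STr}(\ell_1,\dots,\ell_6),
\label{trees}
\end{equation}
where each $\ell_j$ is a field or a nested commutator, and $\operatorname{STr}$ is the symmetrized trace. In terms of adjoint indices, the only tensors needed are tree contractions of $\delta^{ab}$, the structure constants $f^{abc}$, and at most one sextic Casimir tensor.

Table~\ref{tab:invts} lists the invariants (\ref{trees}) with up to seven fields. In Appendix 1 we show that they are independent and that their products satisfy no relations in this range. This proves (C).

\begin{table}[ht]
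\centering
\begin{tabular}{|c|c|c|c|}
\hline\hline
Fields & $G_2$ invariant & Flavor symmetry & Number\\
\hline
2 & $\Tr(X^IX^J)$ & (2) & 1\\
3 & $\Tr(X^I[X^J,X^K])$ & (1,1,1) & 1\\
4 & $C_4$ & (2,2) & 2\\
5 & $C_5$ & (3,1,1) & 6\\
6 & $C_6$ & (4,2), (3,1,1,1), (2,2,2) & 24\\
6 & $\operatorname{STr}(X^{I_1},\dots,X^{I_6})$ & (6) & 1\\
7 & $C_7$ & (5,1,1), (4,2,1), (3,3,1), (3,2,1,1), (2,2,1,1,1) & 120\\
7 & $\operatorname{STr}([X^{I_1},X^{I_2}],X^{I_3},\dots,X^{I_7})$ & (5,1,1) & 15\\
\hline
\end{tabular}
\caption{The independent $G_2$ invariants with at most seven adjoints. Here $C_m=\Tr(X^{I_1}[X^{I_2},[\dots,[X^{I_{m-1}},X^{I_m}]\dots]])$. Tableaux are given by their row lengths, and those with more than $N$ rows are absent. The last column counts the generators that are linear in each of $m$ given flavors.}
\label{tab:invts}
\end{table}

\section{Independent invariants of high degree}

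\subsection{An invariant with 17 fields}

Take two adjoints $x,y$, and let $R_{k,r}$ be the space of invariants of degree $k$ in $x$ and $r$ in $y$. We first show that
\begin{equation}
R_{k,2}=0\quad\text{for odd }k .
\label{parity}
\end{equation}
Gauge fix $x$ to the form (\ref{gauge}). The invariant is then a quadratic form in $y$ which is neutral under the maximal torus. It is therefore a combination of products of two Cartan components of $y$, and of products $y_\gamma y_{-\gamma}$ of opposite root components.

The Weyl group of $G_2$ contains $-1$. A gauge transformation representing this element reverses the sign of all Cartan components. It also exchanges opposite root spaces and preserves the Killing form, so it fixes each $y_\gamma y_{-\gamma}$. It thus sends $x$ to $-x$ while fixing the quadratic expressions above. The invariant must be even in $x$, which proves (\ref{parity}).

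Let $h(k,r)$ be the dimension of $R_{k,r}$ modulo multiples of $\Tr x^2$ and $\Tr x^6$. By Kostant's theorem~\cite{Kostant63}, $h(k,1)$ is one at the exponents $k=1,5$ and zero otherwise. In Appendix 2 we show that
\begin{equation}
h(8,3)=1,\qquad h(12,3)=1,\qquad h(13,4)\ge3 .
\label{hvalues}
\end{equation}

Now consider the products of two nonconstant invariants which lie in $R_{13,4}$. The four $y$ fields can be divided between the factors in three ways.
\begin{itemize}
\item If one factor contains no $y$, the product lies in the ideal generated by $\Tr x^2$ and $\Tr x^6$.
\item If each factor contains two, then one factor is odd in $x$, and the product vanishes by (\ref{parity}).
\item If they are divided as $1+3$, the products span at most $h(12,3)+h(8,3)=2$ dimensions modulo that ideal.
\end{itemize}
Since $h(13,4)\ge3$, products do not span $R_{13,4}$. There is therefore an independent invariant with 17 fields. By (A) it can be taken to be a single trace. It remains independent when flavors are added, since the extra fields can be set to zero. This proves (D).

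\subsection{The other exceptional groups}

Gauge fixing also gives a lower bound for any simple group. Let $n_+$ be the number of positive roots and $h$ the Coxeter number. We show that a theory with adjoints $x,y_1,\dots,y_h$ has an independent invariant with $n_++h$ fields. For $SU(n)$ this is Kuzmin's bound $n(n+1)/2$~\cite{Kuzmin}, on which our example is modeled.

Let $\alpha_1,\dots,\alpha_r$ be the simple roots and $\alpha_0$ the lowest root. Up to scale they satisfy a single relation $\sum k_i\alpha_i=0$, with positive integers $k_i$ such that $k_0=1$ and $\sum k_i=h$. Let $\gamma_1,\dots,\gamma_h$ list each $\alpha_i$ exactly $k_i$ times. Since $k_0=1$, no proper nonempty sublist sums to zero.

Let $E_\gamma$ denote a root vector. The element $\sum_{i=0}^rE_{\alpha_i}$ is semisimple and nonzero~\cite{Kostant59}, so some basic Casimir $p$ is nonzero on it. Torus invariance makes $p(\sum s_iE_{\alpha_i})$ a polynomial in $\prod s_i^{k_i}$. The basic Casimirs have degree at most $h$, so $p$ has degree exactly $h$. Its symmetric multilinear form $P$ therefore satisfies $P(E_{\gamma_1},\dots,E_{\gamma_h})\ne0$.

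Consider the invariants
\begin{equation}
P\big((\operatorname{ad}x)^{m_1}y_1,\dots,(\operatorname{ad}x)^{m_h}y_h\big),\qquad m_1+\dots+m_h=n_+ .
\label{long}
\end{equation}
Restrict them to $x$ in the Cartan subalgebra and $y_j=E_{\gamma_j}$. They become nonzero multiples of $\prod_j\gamma_j(x)^{m_j}$, and these span all polynomials of degree $n_+$ on the Cartan subalgebra.

Compare this with a product of two nonconstant invariants of the same total multidegree. By torus invariance, its restriction vanishes unless one factor contains all the $y_j$. The restriction therefore lies in the ideal generated by the Weyl invariants of positive degree. The quotient by this ideal is nonzero in degree $n_+$~\cite{Humphreys}, so one of the invariants (\ref{long}) is independent.

For $F_4$, $E_6$, $E_7$ and $E_8$ this gives independent invariants with 36, 48, 81 and 150 fields respectively.

\section{Conclusions}

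We have found a finite generating set for the invariants of $G_2$ with any numbers of adjoints and fundamentals. Closed loops in a contraction produce only traces and composite quarks, and gauge fixing shows that the composite quarks can be traded for ordinary matrix products. With adjoints alone, traces in the fundamental representation generate everything.

For two or more adjoints, the longest independent invariant has between 17 and 47 fields. We have not determined its exact length. Our generating set has been reduced to a minimal one only up to seven fields, and we have not found the relations among the generators. For the other four exceptional groups we have only a lower bound, and finding explicit generators remains open.

\begin{center}{\bf Appendix 1}\end{center}

Here we prove the independence of the entries in Table~\ref{tab:invts}. By Schur--Weyl duality it is enough to consider invariants that are linear in each of $m$ distinct adjoints.

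Using $\Tr([a,b]c)=\Tr(a[b,c])$, any such invariant $\Tr(\ell_1\ell_2)$ can be written as $\Tr(X^1\ell)$, with $\ell$ a multilinear Lie polynomial in the other $m-1$ fields. These span at most $(m-2)!$ dimensions. Subject only to the Lie identities and the invariance of the trace, they form the cyclic Lie representation of $S_m$. Its decomposition~\cite{GK} gives the tableaux shown in the table.

The sextic tensor contributes one invariant for $m=6$. For $m=7$ it contributes the invariants $S_{IJ}=\operatorname{STr}([X^I,X^J],\dots)$, which are antisymmetric in $I,J$. Gauge invariance of $\operatorname{STr}$ gives $\sum_JS_{IJ}=0$ for each $I$. This removes the first summand of $\Lambda^2\mathbb{C}^7=(6,1)+(5,1,1)$ and leaves at most 15 dimensions.

For $m=2,\dots,7$ we thus have $1,1,2,6,25,135$ candidates. Together with their products they span the invariants. To count products, we sum over the ways of dividing the $m$ fields into smaller sets:
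\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline\hline
$m$ & Candidates & Products & Total\\
\hline
2 & 1 & 0 & 1\\
3 & 1 & 0 & 1\\
4 & 2 & 3 & 5\\
5 & 6 & 10 & 16\\
6 & 25 & $15\cdot2+10+15$ & 80\\
7 & 135 & $21\cdot6+35\cdot2+105$ & 436\\
\hline
\end{tabular}
\end{center}
The products for $m=6$ have types $4+2$, $3+3$ and $2+2+2$. Those for $m=7$ have types $5+2$, $4+3$ and $3+2+2$.

The tabulated numbers of $G_2$ singlets in $\g^{\otimes m}$ for $m=2,\dots,7$ are $1,1,5,16,80,436$~\cite{OEIS}. They agree with the last column, so our spanning sets are bases.

\begin{center}{\bf Appendix 2}\end{center}

Here we derive (\ref{hvalues}). By Kostant's theorem~\cite{Kostant63},
\begin{equation}
h(k,r)=\sum_\lambda\,[S^r\g:V_\lambda]\;m_\lambda(k),
\label{hsum}
\end{equation}
where $m_\lambda(k)$ is the multiplicity of $V_\lambda$ in the harmonic polynomials of degree $k$ on $\g$. Hesselink's formula~\cite{Hesselink} gives
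\begin{equation}
m_\lambda(k)=\sum_{w}\operatorname{sgn}(w)\,P_k\big(w(\lambda+\rho)-\rho\big).
\label{hesselink}
\end{equation}
In this appendix $w$ runs over the Weyl group, $\rho$ is the Weyl vector, and $P_k(\gamma)$ is the number of multisets of $k$ positive roots with sum $\gamma$.

Let $\alpha$ be the short simple root and $\beta$ the long one. The highest root is $\theta=3\alpha+2\beta$. The weight with Dynkin labels $[a,b]$ is $u\alpha+v\beta$, where $u=2a+3b$ and $v=a+2b$. Note that $m_\lambda(k)=0$ when $k$ exceeds the height $u+v$.

\emph{The representations.} Let $r=3$ or $4$, and let $d(i,j)$ be the multiplicity of the weight $r\theta-i\alpha-j\beta$ in $S^r\g$. We need only $i,j\le3$. In this range, the weights of $\g$ other than $\theta$ lie below it by
\begin{equation*}
(i,j)=(0,1),\ (1,1),\ (2,1),\ (3,1),\ (2,2),\ (3,2),\ (3,2),\ (3,3),
\end{equation*}
where the repeated entry is the Cartan subalgebra. So $d(i,j)$ counts multisets from this list with sum $(i,j)$. These have at most three elements, so the count is the same for both values of $r$.

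By Weyl's character formula, the representation with highest weight $r\theta-i\alpha-j\beta$ occurs with multiplicity
\begin{equation*}
d(i,j)-d(i-1,j)-d(i,j-1)+d(i-1,j-2).
\end{equation*}
The other Weyl group terms vanish for $i\le3$. The multiplicity is $1$ at $(0,0)$, $3-1-1+0=1$ at $(2,2)$, and $7-3-4+1=1$ at $(3,3)$. Therefore
\begin{equation}
S^3\g\supset[0,3]+[2,1]+[3,0],\qquad S^4\g\supset[0,4]+[2,2]+[3,1].
\end{equation}
The three summands of $S^3\g$ have dimensions 273, 189 and 77, which leaves 21 of its 560 dimensions. The remainder can contain only the representations of dimensions 1, 7 and 14. Their heights are at most 5, so they do not contribute at $k=8$ or $k=12$.

\emph{The harmonic multiplicities.} For $a\le3$, only four terms in (\ref{hesselink}) can have a nonnegative coefficient of $\alpha$:
\begin{equation}
m_{[a,b]}(k)=P_k(u,v)-P_k(u-a-1,v)-P_k(u,v-b-1)+P_k(u-a-1,v-a-b-2).
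\label{four}
\end{equation}
To evaluate $P_k(u,v)$, let $n_1,\dots,n_4$ be the numbers of roots $\alpha+\beta$, $2\alpha+\beta$, $3\alpha+\beta$, $3\alpha+2\beta$ in the multiset. The simple roots are then determined. Hence $P_k(u,v)$ counts the nonnegative integer solutions of
\begin{equation*}
n_1+2n_2+3n_3+4n_4=u+v-k,\qquad n_1+2n_2+3n_3+3n_4\le u,\qquad n_1+n_2+n_3+2n_4\le v .
\end{equation*}
In every case below these are partitions of an integer no larger than seven.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline\hline
$r$ & $k$ & $[a,b]$ & $(u,v)$ & Terms of (\ref{four}) & $m_{[a,b]}(k)$\\
\hline
3 & 12 & $[0,3]$ & $(9,6)$ & $3-2-0+0$ & 1\\
\hline
3 & 8 & $[0,3]$ & $(9,6)$ & $10-9-2+1$ & 0\\
3 & 8 & $[2,1]$ & $(7,4)$ & $3-1-1+0$ & 1\\
3 & 8 & $[3,0]$ & $(6,3)$ & $1-0-1+0$ & 0\\
\hline
4 & 13 & $[0,4]$ & $(12,8)$ & $11-9-2+1$ & 1\\
4 & 13 & $[2,2]$ & $(10,6)$ & $3-1-1+0$ & 1\\
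4 & 13 & $[3,1]$ & $(9,5)$ & $1-0-0+0$ & 1\\
\hline
\end{tabular}
\end{center}
The representations $[2,1]$ and $[3,0]$ have heights 11 and 9, so they do not contribute at $k=12$. Substituting into (\ref{hsum}) gives (\ref{hvalues}).

\end{document}
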